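\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\CH}{\mathcal H}
\newcommand{\CR}{\mathcal R}
\newcommand{\sub}{\subseteq}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\dist}{dist}

\title{Counting torsion points on definable sets\\ in definably compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a definably compact, definably connected group in an arbitrary o-minimal structure. We show that a definable set of measure greater than $C/m$ contains a solution of $g^m=1$, with $C$ uniform in definable families. For abelian $G$ we give an asymptotic formula for the number of $m$-torsion points on a definable set of any dimension $d$. The main term comes from finitely many torsion cosets of definable subgroups, and the error is $O(m^{d-1/2})$. Both bounds are optimal.
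\end{abstract}

\section{Introduction}

Let $G$ be a definably compact, definably connected group of dimension $n\ge1$ in a sufficiently saturated o-minimal structure, which need not expand a field or a group. Write $G[m]=\{g:g^m=1\}$. For definable $X\sub G$, let $\mu(X)=\mu_G(X)$ be the Haar measure of the image of $X$ in $G/G^{00}$. Large sets (those whose complement has dimension $<n$) have measure $1$. Generic sets (those of which finitely many translates cover $G$) are exactly the sets of positive measure. Our results are the following.

\begin{thm}\label{general}
For every definable family of subsets of $G$ there is a constant $C$ such that, for all $X$ in the family and all $m\geq1$,
$$\mu(X)>C/m\quad\Longrightarrow\quad X\cap G[m]\neq\emptyset.$$
Moreover, for each $\theta>0$ there is $m_0$ such that every $X$ in the family with $\mu(X)\ge\theta$ contains elements of every order $m\geq m_0$.
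\end{thm}

In an abelian group, a \emph{torsion coset} is a set $a+H$, where $a$ is a torsion point and $H$ is a definably connected definable subgroup.

\begin{thm}\label{abelian}
Let $G$ be abelian and let $X\sub G$ be definable, of dimension $d\geq1$. There are only finitely many $d$-dimensional torsion cosets $a_1+H_1,\dots,a_k+H_k$ in which $X$ is generic, and
$$|X\cap G[m]|=m^d\sum_{j\,:\,ma_j\in H_j}\mu_{H_j}\big((X-a_j)\cap H_j\big)+O\big(m^{d-1/2}\big).$$
In particular, either $X$ contains a generic subset of a $d$-dimensional torsion coset, or $|X\cap G[m]|=O(m^{d-1/2})$.
\end{thm}

Neither $1/m$ nor $m^{d-1/2}$ can be improved (Example \ref{sharp}). The constant in Theorem \ref{abelian} depends on $X$. The bound $O(m^d)$, and the formula for $d=n$ with the better error $O(m^{n-1})$, hold uniformly in families (Corollary \ref{count}).

Otero and Peterzil \cite{OP} proved that, over a real closed field, every large subset of a definably compact group contains a torsion point. The same is now known for generic sets, as a consequence of compact domination. This was proved by Hrushovski and Pillay \cite{HP} for abelian groups and by Hrushovski, Peterzil and Pillay \cite{HPP2} for all groups over real closed fields; see \cite{EP} and \cite[Chapter 8]{Si} for other structures. For abelian $G$, compact domination gives $|X\cap G[m]|=\mu(X)m^n+o(m^n)$. We know of no earlier error term, or count for sets of lower dimension, for general definably compact groups. In the standard real torus these are lattice point problems, covered in top dimension by \cite{BW} and, up to a factor $m^\varepsilon$, by the methods of \cite{Pi,PW}. A general $G$ has no definable coordinates in which its torsion points form a lattice.

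We first bound the covering numbers of images of definable sets in $G/G^{00}$, using Haussler's packing lemma. That lemma has been applied to translates of a set in a group before, for instance in \cite{AFZ,CT}. The bound suffices for Theorem \ref{general}. For Theorem \ref{abelian}, the $G$-linear sets of \cite{OP} produce the torsion cosets. The rest of $X$ is handled by a description of its image in the flat coordinates of $G/G^{00}$, which builds on the semi-o-minimality of $G/G^{00}$ found in \cite{HP}. We then use the determinant method and a count of differences.

\section{Images of definable sets in $G/G^{00}$}

In this section $\M$ is a sufficiently saturated o-minimal structure and $G$ is as in the introduction. Definable means definable in $\M$ with parameters, and $G$ carries its group topology. We use freely that $\dim(\cl X\setminus X)<\dim X$ for nonempty definable $X$. In particular the boundary $\bd X=\cl X\cap\cl(G\setminus X)$ has dimension $<n$.

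\begin{fact}\label{facts}
\begin{enumerate}
\item $K=G/G^{00}$, with the logic topology, is a compact connected Lie group of dimension $n$ \cite{BOPP,HPP,EMPRT}.
\item If $G$ is abelian, it is divisible and $G[m]\cong(\Z/m\Z)^n$ \cite{EO,EMPRT}.
\item There is a left invariant, finitely additive probability measure $\lambda$ on the definable subsets of $G$ (\cite{HPP}, with \cite[Theorem 3.2]{ET} for arbitrary $\M$).
\item Every definable family of nonempty subsets of $G$ has a definable choice function \cite[Theorem 7.2]{E}.
\end{enumerate}
\end{fact}

Let $\pi:G\to K$ be the projection, and fix a bi-invariant Riemannian metric on $K$. Images of definable sets are closed, and $G^{00}$ is open in $G$. For every $\delta>0$, finitely many open definable sets with images of diameter $<\delta$ cover $G$.

If $G$ is abelian, we identify $K$ with $\T^n=\R^n/\Z^n$. Then $mG^{00}$ is type-definable of bounded index, so $G^{00}$ is divisible and $\pi$ maps $G[m]$ onto $\T^n[m]$. By cardinality, this map is an isomorphism.

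\begin{fact}\label{vc}
\begin{enumerate}
\item If $\varphi(x;y)$ is a formula with $|y|=d$, the sets $\varphi(\M;b)$ cut out $O(t^d)$ subsets of any $t$-element set \cite[Theorem 1.1]{ADHMS}.
\item Suppose that a family of measurable sets in a probability space cuts out at most $ct^d$ subsets of any $t$-element set. Then a subfamily whose pairwise symmetric differences have measure $\geq\delta$ has $O_{c,d}(\delta^{-d})$ members (\cite{H}; in this form, \cite[Lemma 5.14]{Ma}).
\end{enumerate}
\end{fact}

Part (2) is usually stated for counting measure on a finite set. It holds for finitely additive measures: pass to the atoms of a finite subfamily, approximate their weights by rationals, and duplicate points.

\begin{lem}\label{cover}
For $X$ in a definable family of subsets of $G$ and $0<\delta\le1$, the set $\pi(X)$ is covered by $O(\delta^{-\dim X})$ balls of radius $\delta$, uniformly in $X$.
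\end{lem}

\begin{proof}
Let $10r$ be less than the injectivity radius of $K$. Choose a definable $Z\supseteq G^{00}$ with $\pi(Z)$ in the open ball of radius $r$ about $1$. Finitely many translates of $Z$ cover $G$, so $\lambda(Z)>0$. Put $\rho(g)=\lambda(Z\triangle gZ)$. By invariance, $\rho(g^j)\le j\rho(g)$.

Let $t=\dist(\pi g,1)>0$. If $t>2r$, then $gZ\cap Z=\emptyset$ and $\rho(g)=2\lambda(Z)$. Otherwise choose $j$ with $2r<jt\le4r$. Then $\dist(\pi g^j,1)=jt$, so $g^jZ\cap Z=\emptyset$ and $\rho(g)\ge2\lambda(Z)t/4r$. Hence there is $c>0$ with
$$\lambda(gZ\triangle hZ)\geq c\dist(\pi g,\pi h)\qquad(g,h\in G).$$

By cell decomposition, a $d$-dimensional member $X_b$ of the family is a union of boundedly many images of uniformly definable maps $f_b$ on subsets of $M^d$. Apply Fact \ref{vc}(1) to the formulas $x\in f_b(y)Z$, with object variables $(x,b)$. The sets $gZ$, $g\in X_b$, cut out $O(t^d)$ subsets of a $t$-element set, uniformly in $b$. By Fact \ref{vc}(2) and the inequality above, a $\delta$-separated subset of $\pi(X_b)$ has $O(\delta^{-d})$ elements. A maximal one gives the cover.
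\end{proof}

\noindent{\bf Notation.} $\partial X=\pi(X)\cap\pi(G\setminus X)$. A connected subset of $K$ which misses $\partial X$ meets only one of the closed sets $\pi(X)$ and $\pi(G\setminus X)$.

\begin{lem}\label{boundary}
For $X$ in a definable family and $0<\delta\le 1$, the set $\partial X$ is covered by $O(\delta^{1-n})$ balls of radius $\delta$. Hence its $\delta$-neighbourhood has measure $O(\delta)$. Both bounds are uniform in $X$.
\end{lem}

\begin{proof}
By Lemma \ref{cover} it suffices to show that $\partial X\sub\pi(\bd X)$. We use the connectedness of $G^{00}$ from \cite{BOPP}, and recall the argument.

Write $G^{00}$ as a small directed intersection of definable sets $W$, and let $W^0$ be the definably connected component of $1$ in $W$. Given $W$, choose $U$ among these sets with $U^{-1}U\sub W$. Then $(U^0)^{-1}U^0\sub W^0$, and each component of $U$ lies in a left translate of $W^0$. So finitely many left translates of $W^0$ cover $G$. Thus $\bigcap W^0$ is a type-definable subgroup of bounded index, and it equals $G^{00}$.

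If $gG^{00}$ meets both $X$ and its complement, then every $gW^0$ meets $\bd X$. By saturation, so does $gG^{00}$.
\end{proof}

In particular $\partial X$ is null, which is compact domination, and $\mu$ is an invariant finitely additive measure.

\begin{cor}\label{ball}
For every definable family there is $c>0$ such that each member $X$ with $\mu(X)>0$ contains the preimage of a ball of radius $c\mu(X)$.
\end{cor}

\begin{proof}
For small $c$, the $c\mu(X)$-neighbourhood of $\partial X$ has measure less than $\mu(X)$. Centre the ball at a point of $\pi(X)$ outside this neighbourhood.
\end{proof}

\begin{cor}\label{count}
Let $G$ be abelian. Uniformly for $X$ in a definable family,
$$|X\cap G[m]|=O(m^{\dim X})\qquad\text{and}\qquad |X\cap G[m]|=\mu(X)m^n+O(m^{n-1}).$$
\end{cor}

\begin{proof}
The first estimate is Lemma \ref{cover} with $\delta=1/m$. For the second, tile $\T^n$ by the cubes of side $1/m$ centred at the points of $\T^n[m]$. Only $O(m^{n-1})$ of them meet $\partial X$. The preimage of any other cube is contained in $X$ or disjoint from it.
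\end{proof}

\section{$G$-linear sets and definable subgroups}

In this section $G$ is abelian and $d\ge1$. As in \cite{OP}, a definable set $Z$ is \emph{$G$-linear} if the sets $Z-x$, for $x\in Z$, all have the same germ at $0$. We write $kU$ for the sum of $k$ copies of a set $U$. The next lemma adapts arguments of \cite[Section 2]{OP}. We give a proof because $\M$ need not expand a group.

\begin{lem}\label{decomp}
A definable $X\sub G$ of dimension $d$ is a finite union of definable sets $X',X_0,X_1,\dots,X_l$ such that:
\begin{enumerate}
\item $\dim X'<d$;
\item $D=\{g:\dim(X_0\cap(X_0+g))=d\}$ has dimension $<d$;
\item for $j\geq1$, the set $X_j$ is definably connected and $\dim k(X_j-X_j)=d$ for all $k\geq1$.
\end{enumerate}
\end{lem}

\begin{proof}
Work over a small set $A$ defining $G$ and $X$. We use two standard remarks. First, suppose that $Z\sub Z'$ are $A$-definable, $\dim Z'=d$, and $x\in Z$ has $\dim(x/A)=d$. Then $Z$ and $Z'$ have the same germ at $x$, because $x$ is not in the frontier of $Z'\setminus Z$. Second, every point has arbitrarily small neighbourhoods defined over parameters that are independent of any given small set.

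For $x,y\in X$, write $x\sim y$ if $X-x$ and $X-y$ have the same germ at $0$. This definable equivalence relation has finitely many classes of dimension $d$. Let $X_0$ be the union of the other classes. Let $X_1,\dots,X_l$ be the definably connected components of the interiors, relative to $X$, of the $d$-dimensional classes. These sets are $G$-linear of dimension $d$, and the remainder $X'$ has dimension $<d$.

Suppose that (2) fails. Take $g\in D$ with $\dim(g/A)\ge d$, and take $x$ generic in $X_0\cap(X_0+g)$ over $Ag$. By the first remark, $X$ and $X+g$ have the same germ at $x$, so $x\sim x-g$. Since $\dim(x,g/A)\ge2d$, we have $\dim(x-g/Ax)\geq d$. So the class of $x$ has dimension $d$, contradicting $x\in X_0$.

For (3), let $Z=X_j$. Fix $e\in Z$, put $Z_0=Z-e$, and enlarge $A$ so that $Z$ and $e$ are defined over it. Let $x$ be generic in $Z$. Choose a neighbourhood $U_1$ of $0$, defined over parameters independent of $x$, with $(Z-x)\cap U_1=Z_0\cap U_1$. By the first remark, the same equality holds for all $x'\in Z$ near $x$. If $u,u'\in Z_0$ are close to $0$, then $x+u,x+u'\in Z$, and so
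$$u-u'\in(Z-(x+u'))\cap U_1\sub Z_0 .$$
By iteration, a signed sum of $2k$ elements of $Z_0$ close enough to $0$ lies in $Z_0$.

Now let $z=\sum\pm x_i$ be generic in $k(Z-Z)$, with $x_i\in Z$. Choose small neighbourhoods $O_i$ of the $x_i$, defined over parameters independent of $z$. By $G$-linearity, the set $\sum\pm(Z\cap O_i)$ lies in $z+Z_0$, so it has dimension $\le d$. It contains $z$, and hence $\dim(z/A)\le d$.
\end{proof}

The next lemma is a relative form of \cite[Corollary 4.4]{OP}. As there, the proof computes the degree of a sum of loops.

\begin{lem}\label{rank}
Let $U=-U$ be a definably connected definable set containing $0$, with $\dim kU\le d$ for all $k$. Suppose that the group $\CH=\bigcup_k kU$ contains a copy of $(\Z/p\Z)^d$ for some prime $p$. Then $\CH$ is definable and definably connected.
\end{lem}

\begin{proof}
Let $a_1,\dots,a_d\in k_0U$ be independent elements of order $p$. Compose $\pi$ with a suitable integer matrix to get a homomorphism $\psi:G\to\T^d$ with $\psi(a_i)=e_i/p$, where $e_1,\dots,e_d$ is the standard basis. Put $S=dpk_0U$. We show that $\CH=S-S$.

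Let $h\in k_1U$, and put $S^+=S+k_1U$. The set $B=\cl S\cap\cl(S^+\setminus S)$ has dimension $<d$. By Lemma \ref{cover}, the closed set $\psi(B)$ is null. So some $s\in\T^d$ has distance at least $\eta>0$ from it. Fix $\delta<1/4$ with $2(d+1)\delta<\eta$.

A \emph{chain} in a definable set $E$ is a finite sequence in which any two consecutive points lie in a \emph{link}. Here a link is a definably connected definable subset of $E$ whose $\psi$-image has diameter $<\delta$. If $E$ is definably connected, any two of its points are joined by a chain: use the components of the traces on $E$ of a fine finite open cover of $G$. Joining the $\psi$-images of consecutive points by shortest segments turns a chain into a path in $\T^d$.

Take a chain from $0$ to $h$ in $k_1U$, with path $\alpha_0$. For $1\le i\le d$, take a chain from $0$ to $a_i$ in $k_0U$, and follow it by its translates by $a_i,\dots,(p-1)a_i$. This is a closed chain in $pk_0U$. The class of its loop $\alpha_i$ in $\pi_1(\T^d)=\Z^d$ is congruent to $e_i$ modulo $p$. Define
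$$F:[0,1]\times\T^d\to\T^d,\qquad F(t,u)=\alpha_0(t)+\sum_{i=1}^d\alpha_i(u_i).$$
Each $F(t,\cdot)$ has degree congruent to $1$ modulo $p$.

The steps of the chains divide the domain of $F$ into closed boxes. Attach to each vertex the sum of the corresponding $d+1$ chain points. Attach to each box $Q$ the sum $E_Q\sub S^+$ of the corresponding links; it is definably connected and contains the points attached to the vertices of $Q$.

If $s\in F(Q)$, then $\psi(E_Q)$ lies within $2(d+1)\delta$ of $s$, so $E_Q$ misses $B$. Hence $E_Q\sub S$ or $E_Q\cap S=\emptyset$, and we call $Q$ \emph{inner} or \emph{outer} accordingly. Boxes that meet share a vertex, so inner boxes are disjoint from outer ones. Thus $F^{-1}(s)$ is the disjoint union of a compact inner part and a compact outer part.

Points attached to vertices with $t=0$ lie in $S$, so no outer box meets $t=0$. The local degree of $F(t,\cdot)$ at $s$, taken along the inner part, is therefore nonzero at $t=0$. By homotopy invariance it is nonzero at $t=1$. So some inner box has a vertex with $t=1$, and the point attached to that vertex lies in $(h+S)\cap S$.
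\end{proof}

\section{Flat coordinates}

In this section $G$ is abelian and $\exp:\R^n\to\T^n$ is the quotient map.

\begin{definition}
A set $Y\sub\R^n$ is \emph{split} if $Y=Y_1+\dots+Y_s$, where $\R^n=V_1\oplus\dots\oplus V_s$ and each $Y_i\sub V_i$ is nonempty, bounded and definable in some o-minimal expansion $\CR_i$ of the real field. We put $\dim Y=\sum\dim Y_i$.
\end{definition}

The $\CR_i$ are not required to have a common o-minimal expansion.

\begin{prop}\label{split}
For definable $X\sub G$, the set $\exp^{-1}(\pi X)\cap[0,1]^n$ is covered by finitely many split sets of dimension at most $\dim X$.
\end{prop}

A set is \emph{externally definable} if it is the trace on $\M$ of a set definable in an elementary extension. By \cite{BP}, these sets are closed under projections, as well as under Boolean operations. Those contained in $M$ are finite unions of convex sets. The next lemma follows the approach of \cite[Section 8]{HP}, where $\M$ expands a field.

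\begin{lem}\label{chart}
There are an o-minimal structure $\N$ on a real interval $N$, an open box $B\sub N^n$, and an open embedding $\sigma:B\to\T^n$ such that, for every definable $X\sub G^k$, the preimage of $\pi(X)$ in $B^k$ is definable in $\N$.
\end{lem}

\begin{proof}
\noindent{\bf Claim 1.} $G^{00}$ is externally definable.

Let $p$ be a type over $\M$ in $G$, all of whose members have positive measure. For $g\in G^{00}$ we have $\pi(X\triangle(X+g))\sub\partial X$ for all definable $X$, so $p+g=p$. Choose a definable $Z\supseteq G^{00}$ such that $\pi(Z-Z)$ contains no nontrivial subgroup. The set $Z_p=\{h:Z+h\in p\}$ is externally definable, nonempty and $G^{00}$-invariant. Since $Z_p-Z_p\sub Z-Z$, its stabilizer is exactly $G^{00}$. This proves the claim.

\medskip
By a \emph{curve} we mean a continuous definable map $\gamma:[a,b]\to G$. Identify two points of $[a,b]$ if $\pi\gamma$ is constant between them, and let $J_\gamma$ be the ordered quotient. The equivalence relation is externally definable by Claim 1.

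\medskip
\noindent{\bf Claim 2.} If $\pi\gamma$ is not constant, then $J_\gamma$ is order isomorphic to $[0,1]\sub\R$, and the induced map $J_\gamma\to\T^n$ is continuous.

By o-minimality, for each $k$ we can divide $[a,b]$ into finitely many intervals whose images have diameter $<1/k$. We may take these intervals closed, since $\pi\gamma$ is locally constant. Let $Q$ be the countable set of all division points.

Let $s<t$ be inequivalent. If every point of $Q\cap[s,t]$ were equivalent to $s$ or $t$, then $\pi\gamma([s,t])$ would have diameter $<1/k$ for every $k$, which is absurd. So $J_\gamma$ is densely ordered and the image of $Q$ is dense in it. Every cut of $Q$ is realized in $\M$, so $J_\gamma$ is complete. Continuity follows from the subdivisions. This proves the claim.

\medskip
\noindent{\bf Claim 3.} The group $G_0$ generated by all the differences $\gamma(b)-\gamma(a)$ is $G$.

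We show by induction on $k$ that the image of a definable map $f:Z\to G$, with $Z\sub M^k$, meets finitely many cosets of $G_0$. We may assume that $Z$ is a cell and $f$ is continuous. Each fibre $Z_x$ over $M^{k-1}$ is then mapped into a single coset. By Fact \ref{facts}(4) there is a definable $f'$ with $f'(x)\in f(Z_x)$, and induction applies to $f'$. So $G_0$ has finite index in the divisible group $G$. This proves the claim.

\medskip
By Claim 3, the increments of the lifts to $\R^n$ of the paths $J_\gamma\to\T^n$ span $\R^n$. Choose curves $\gamma_1,\dots,\gamma_n$ with independent increments $v_1,\dots,v_n$. The sum of the lifted paths induces a map $\T^n\to\R^n/\bigoplus\Z v_i$ of degree $\pm1$, which is therefore onto. By Baire's theorem, the image of the sum map $\Sigma:\prod J_{\gamma_i}\to\T^n$ has interior.

Let $N$ be the concatenation of the $J_{\gamma_i}$. Equip it with all relations whose pullbacks to $\M$ are externally definable. The resulting structure $\N$ is o-minimal, because convex subsets of $N$ are intervals. By Claim 1, the $\Sigma$-preimages of all sets $\pi(X)$ are definable in $\N$.

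The lexicographically least points of the compact fibres of $\Sigma$ form an $\N$-definable set which $\Sigma$ maps bijectively onto its image. This set is a finite union of cells, and each cell is a countable union of compact sets. By Baire's theorem, a compact subset of one of these cells is mapped homeomorphically onto a set with interior. By invariance of domain, that cell is open and $\Sigma$ is an open embedding on it. Take for $B$ an open box in the cell.
\end{proof}

A point of an o-minimal structure is \emph{nontrivial} if it has an interval neighbourhood $I$ with a continuous definable function on $I\times I$ that is strictly monotone in each variable.

\begin{fact}\label{tri}
\begin{enumerate}
\item \cite[Theorems 1.1 and 1.2]{PS} In a sufficiently saturated o-minimal structure, a nontrivial point lies in a definable group-interval. For a group-interval, either some subinterval carries a definable real closed field with the given order, or the induced structure is a reduct of that of an interval in an ordered vector space over an ordered division ring.
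\item \cite{Sp} Every o-minimal expansion $\CR$ of the real field has an o-minimal expansion, its Pfaffian closure, which defines every $C^2$ function on an open box whose partial derivatives are definable in $\CR$.
\end{enumerate}
\end{fact}

\begin{lem}\label{real}
An open interval of $\N$ containing a nontrivial point has an open subinterval $J$ with the following property. For some homeomorphism of $J$ onto a real interval, all $\N$-definable subsets of powers of $J$ become definable in a single o-minimal expansion of the real field.
\end{lem}

\begin{proof}
Apply Fact \ref{tri}(1) in a saturated extension of $\N$. The existence of a group-interval, or of a field, defined by a given formula transfers to $\N$. A real closed field on an interval of $\N$ is Dedekind complete, so it is $\R$, and we are done in that case.

Otherwise take a group-interval $J$ of $\N$. By H\"older's theorem it is isomorphic to an interval of $(\R,+)$. Every definable function on a subset of $J^k$ is locally affine outside a set of dimension $<k$. Indeed, this is a first-order property (locally $f(x+t)-f(x)=f(y+t)-f(y)$), and it holds in the extension. By cell decomposition and induction, all definable subsets of powers of $J$ are semilinear.
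\end{proof}

\begin{proof}[Proof of Proposition \ref{split}]
We may shrink the box $B$ of Lemma \ref{chart} freely. So assume that $\sigma=\exp\circ L$, where $L:B\to\R^n$ is an open embedding with image of diameter $<1/4$. Then the relation $L(x)+L(y)=L(z)+L(w)$ is $\N$-definable.

Call two intervals of $\N$ \emph{linked} if there is a definable homeomorphism between some open subintervals of them. Starting from singletons, group the sides of $B$ into blocks of definably homeomorphic intervals. Whenever two blocks are linked, shrink their members and merge them. After finitely many steps we may assume that
$$B=B_1\times\dots\times B_s,\qquad B_i=J_i^{n_i},$$
with the $J_i$ pairwise unlinked.

By the monotonicity theorem, a continuous definable function into the closure of $J_i$, defined on a product of cells taken from powers of $J_1,\dots,J_s$, depends only on the variables from $J_i$. Induction on cells now shows:
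\begin{equation}\label{prod}
\text{every definable subset of $B$ is a finite union of definable sets }S_1\times\dots\times S_s,
\end{equation}
with $S_i\sub B_i$.

For $e\in B$, define $x*y$ near $(e,e)$ by $L(x*y)=L(x)+L(y)-L(e)$. Its $i$-th block depends only on $x_i$ and $y_i$, and we write it $x_i*y_i$. Put $L_i(x_i)=L(e_1,\dots,x_i,\dots,e_s)-L(e)$. Near $e$ we have
\begin{equation}\label{add}
L(x)=L(e)+\sum_iL_i(x_i),\qquad L_i(x_i*y_i)=L_i(x_i)+L_i(y_i).
\end{equation}

Each $J_i$ contains a nontrivial point. To see this, take an open box on which the first coordinate of $x_i*y_i$ is, in each variable, either constant or strictly monotone. Translations are open maps, so this coordinate is strictly monotone in some variable of $x_i$ and in some variable of $y_i$. Fix the other variables, and identify subintervals of the two remaining sides along a level curve. This gives the required function.

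Shrink each $J_i$ as in Lemma \ref{real}, and choose $e$ in the new box. Now $B_i$ is an open subset of $\R^{n_i}$, and its definable sets are definable in an o-minimal expansion $\CR_i'$ of the real field. Let $\CR_i$ be the Pfaffian closure of $\CR_i'$.

\medskip
\noindent{\bf Claim.} Near $e_i$, the map $L_i$ is $\CR_i$-definable and takes values in a linear subspace $V_i$ of dimension $\le n_i$.

Write $P(x,y)=x*y$ on $B_i$. Choose $(a,b)$ close to $(e_i,e_i)$ such that, near $(a,b)$, the map $P$ is $C^3$ and $\partial_xP,\partial_yP$ are invertible. This is possible because $P$ is definable and injective in each argument. If $\chi$ is a smooth bump function at $b$ with integral $1$, then \eqref{add} gives
$$L_i(x)=\int L_i(P(x,y))\chi(y)\,dy-\int L_i(y)\chi(y)\,dy.$$
Substituting $z=P(x,y)$ in the first integral shows that $L_i$ is $C^2$ near $a$. In the same way it is $C^2$ near $b$, and hence near $P(a,b)$. Differentiating \eqref{add} in each argument gives
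$$DL_i(x)=DL_i(b)\,\partial_yP(x,b)^{-1}\,\partial_xP(x,b).$$
So, near $a$, the derivative $DL_i$ is $\CR_i'$-definable and its image lies in the image $V_i$ of $DL_i(b)$. By Fact \ref{tri}(2), $L_i$ is $\CR_i$-definable near $a$. Finally, $L_i(x)=L_i(x*a)-L_i(a)$ for $x$ near $e_i$. This proves the claim.

\medskip
Since $L$ is open, \eqref{add} forces $\R^n=\bigoplus V_i$. By \eqref{prod} and \eqref{add}, for every definable $X$ the set $\exp^{-1}(\pi X)$ agrees near $L(e)$ with a finite union of split subsets of itself. Translating $X$ gives the same conclusion at every point of $\R^n$, and $[0,1]^n$ is compact. A split set $Y$ contains a $C^1$ manifold of dimension $\dim Y$. So $\dim Y\le\dim X$ for these sets, by Lemma \ref{cover}.
\end{proof}

\section{Lattice points on split sets}

In this section $\Lambda_m=\frac1m\Z^n$ and $d\geq1$.

\begin{prop}\label{lattice}
Let $Y\sub\R^n$ be split, of dimension $\le d\le n$. There are finitely many affine $d$-planes outside which $Y$ has $O(m^{d-1/2})$ points of $\Lambda_m$.
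\end{prop}

\begin{fact}\label{pw}
\begin{enumerate}
\item \cite[Sections 2 and 5]{PW} In an o-minimal expansion of the real field, a bounded definable set of dimension $e$ is covered, for each $r$, by finitely many images of $C^r$ maps on $(0,1)^e$ with bounded derivatives up to order $r$. This is uniform in uniformly bounded definable families. In particular, such a set meets $O(m^e)$ cubes of a grid of side $1/m$, uniformly in families.
\item \cite[Proposition 6.1]{PW} Given $d$ and $\varepsilon>0$, there are $r$ and $D$ such that, for any such map $(0,1)^d\to\R^{d+1}$, the rational points of height $\le H$ in its image lie on $O(H^\varepsilon)$ hypersurfaces of degree $\le D$.
\item \cite{Pi} An absolutely irreducible variety over $\Q$ in affine $n$-space, of dimension $d$ and degree $D$, has $O_{n,D,\varepsilon}(H^{d-1+1/D+\varepsilon})$ integer points of size $\le H$.
\end{enumerate}
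\end{fact}

We also use the elementary bound $O_{n,D}(H^e)$ for the integer points of size $\le H$ on a variety of dimension $e$ and degree $\le D$.

\begin{definition}
A set $Z$ definable in an o-minimal expansion of the real field is \emph{primitive} if every real polynomial of degree $\le2$ either vanishes on $Z$, or vanishes only on a subset of $Z$ of dimension $<\dim Z$.
\end{definition}

\begin{lem}\label{primitive}
Every such definable set is a finite union of primitive sets.
\end{lem}

\begin{proof}
We may assume that $Z$ is a cell. Let $I_z$ be the space of polynomials of degree $\le2$ that vanish on $Z$ near $z$. Then $I_z\sub I_{z'}$ for $z'$ near $z$. The definable function $\dim I_z$ is locally constant on a relatively open set whose complement has lower dimension. On each component of this open set $I_z$ is constant, so the component is primitive. Apply induction to the complement.
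\end{proof}

\begin{lem}\label{hyperplane}
Let $Y=Y_1+\dots+Y_s$ be split of dimension $d$, with all $Y_i$ primitive. Then $|Y\cap\{\ell=0\}\cap\Lambda_m|=O(m^{d-1})$, uniformly for affine functions $\ell$ that do not vanish identically on $Y$.
\end{lem}

\begin{proof}
Let $d_i=\dim Y_i$ and write $\ell=c+\sum\ell_i$, with $\ell_i$ linear on $V_i$. We may assume that the set $I$ of indices $i$ for which $\ell_i$ is nonconstant on $Y_i$ is nonempty.

A \emph{piece} of $Y_i$ is a connected component of its intersection with a closed cube of a grid of side $1/m$ in $V_i$. By Fact \ref{pw}(1) and uniform finiteness, there are $O(m^{d_i})$ pieces. For $j\in I$ and $t\in\R$, the set $\cl(Y_j)\cap\{\ell_j=t\}$ has dimension $<d_j$. So it meets the closures of $O(m^{d_j-1})$ pieces, uniformly in $t$ and $\ell$.

Suppose that $\ell$ has a zero on a sum of pieces $P_1+\dots+P_s$. Let $\ell_i(\cl P_i)=[u_i,v_i]$. Then $c+\sum u_i\le0\le c+\sum v_i$. Replacing the $u_i$ by the $v_i$ one at a time, we find $j\in I$ with
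$$-c-\sum_{i<j}v_i-\sum_{i>j}u_i\in[u_j,v_j].$$
Given $j$ and the other pieces, this leaves $O(m^{d_j-1})$ choices for $P_j$. So there are $O(m^{d-1})$ such sums of pieces, and each contains $O(1)$ points of $\Lambda_m$.
\end{proof}

\begin{lem}\label{quadric}
Let $W$ be an absolutely irreducible quadric hypersurface in a $(d+1)$-plane, defined over $\Q$. A bounded part of $W$ has $O(m^{d-1/2})$ points of $\Lambda_m$.
\end{lem}

\begin{proof}
A rational affine change of coordinates replaces $m$ by a fixed multiple. After such a change, $W\sub\R^{d+1}$ is given either by $x_1^2=x_2$ or by
$$c_1x_1^2+c_2x_2^2=q(x_3,\dots,x_{d+1}),$$
with integer coefficients and $c_1c_2\ne0$. Irreducibility gives $q\neq0$. Write $x_i=a_i/m$, so that $a_i=O(m)$.

In the first case $m$ divides $a_1^2$. This leaves $O(m^{1/2})$ choices for $a_1$, and $a_1$ determines $a_2$.

In the second case, fix $a_3,\dots,a_{d+1}$. We must solve $c_1a_1^2+c_2a_2^2=R$ for an integer $R=O(m^2)$. If $R\ne0$ there are $O(m^\varepsilon)$ solutions of size $O(m)$, by the classical divisor bound for a fixed binary form. If $R=0$ there are $O(m)$ solutions, but this case arises for only $O(m^{d-2})$ tuples (and for none if $d=1$). The total is $O(m^{d-1+\varepsilon})$.
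\end{proof}

\begin{proof}[Proof of Proposition \ref{lattice}]
A split set of dimension $<d$ has $O(m^{d-1})$ points of $\Lambda_m$, by Fact \ref{pw}(1). So we may assume that $\dim Y=d<n$ and that all $Y_i$ are primitive.

Suppose that the affine span of $Y$ has dimension $\le d+1$. Then all but at most one of the $Y_i$ have the same dimension as their affine spans. Enlarge those $Y_i$ to balls in their spans. The new set has dimension $d$ and is definable in a single o-minimal structure, so Lemma \ref{primitive} applies to it. This leaves two cases:
\begin{enumerate}
\item[(a)] $Y$ is definable in one o-minimal structure and is primitive;
\item[(b)] the $Y_i$ are primitive and the span of $Y$ has dimension $\geq d+2$.
\end{enumerate}

Fix $\varepsilon=1/20$. Summing parametrizations of the $Y_i$, we cover $Y$ by finitely many images of $C^r$ maps on $(0,1)^d$ with bounded derivatives, for any $r$ we wish. Apply Fact \ref{pw}(2), with exponent $\varepsilon/\binom n{d+1}$, to the projection onto each set of $d+1$ coordinates. Then intersect the cylinders over the resulting hypersurfaces, one for each projection. On every component of such an intersection, any $d+1$ coordinates are algebraically dependent. By B\'ezout's theorem, $Y\cap\Lambda_m$ is thus covered by $O(m^\varepsilon)$ irreducible complex varieties $W$ of dimension $\le d$ and bounded degree.

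If $\dim W<d$, then $W$ contributes $O(m^{d-1})$ points. The same holds if $W$ is not defined over $\Q$, since its rational points then also lie on a distinct conjugate. If $W$ is defined over $\Q$, with dimension $d$ and degree $\geq3$, it contributes $O(m^{d-2/3+\varepsilon})$ points by Fact \ref{pw}(3). Together these varieties contribute $O(m^{d-1/2})$ points.

Each remaining $W$ is defined over $\Q$, and is a $d$-plane or a quadric hypersurface in a $(d+1)$-plane.

In case (b), some real affine function vanishes on $W$ but not on $Y$. By Lemma \ref{hyperplane}, $W$ contributes $O(m^{d-1})$ points.

In case (a), suppose first that $Y$ is contained in one such variety. If it is a plane there is nothing to prove, and otherwise Lemma \ref{quadric} applies. If $Y$ lies in no such variety, then for each $W$ some real polynomial of degree $\le2$ vanishes on $W$ but not on $Y$. Its zero set in $Y$ has dimension $<d$ and belongs to a fixed definable family. So again $W$ contributes $O(m^{d-1})$ points. Summing over the $O(m^\varepsilon)$ varieties finishes the proof.
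\end{proof}

\section{The main result: abelian groups}

In this section $G$ is abelian. The planes left over by Proposition \ref{lattice} cannot be treated inside $\T^n$, because a set that is nowhere $G$-linear may lie infinitesimally close to a plane. We treat them in $G$, by the counting argument used for Sidon sets.

\begin{lem}\label{nonlinear}
Let $1\le d\le n$ and let $X_0\sub G$ be definable, of dimension $\le d$. Suppose that $D=\{g:\dim(X_0\cap(X_0+g))=d\}$ has dimension $<d$. Then $|X_0\cap G[m]|=O(m^{d-1/2})$.
\end{lem}

\begin{proof}
Recall that $\pi$ is injective on $G[m]$. By Propositions \ref{split} and \ref{lattice}, it suffices to bound the size of
$$A=\{g\in X_0\cap G[m]:\pi(g)\in\exp(P\cap\Lambda_m)\}$$
for an affine $d$-plane $P$. The group $(P-P)\cap\Lambda_m$ is free of rank $\le d$, so its image in $\T^n[m]$ has at most $m^d$ elements. Hence $|A-A|\le m^d$.

Apply Corollary \ref{count} to $D$ and to the definable family of sets $X_0\cap(X_0+g)$. There are $O(m^{d-1})$ elements $g\in D\cap G[m]$. For $g\notin D$ we have $|A\cap(A+g)|=O(m^{d-1})$, uniformly in $g$. Therefore
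$$|A|^2=\sum_{g\in A-A}|A\cap(A+g)|=O(m^{2d-1})+O(m^{d-1}|A|),$$
which gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{abelian}]
Decompose $X$ as in Lemma \ref{decomp}. By Corollary \ref{count} and Lemma \ref{nonlinear}, the sets $X'$ and $X_0$ contain $O(m^{d-1/2})$ points of $G[m]$.

Let $j\geq1$ and let $\CH$ be the group generated by $X_j-X_j$. If $\CH$ contains no copy of $(\Z/p\Z)^d$ for any prime $p$, then $|\CH\cap G[m]|\le m^{d-1}$. Hence $|X_j\cap G[m]|\le m^{d-1}$. Otherwise, by Lemma \ref{rank}, $\CH$ is a definably connected definable subgroup of dimension $d$. Then $X_j$ either has no torsion point or lies in a torsion coset of $\CH$.

We have found a finite list of $d$-dimensional torsion cosets outside which $X$ has $O(m^{d-1/2})$ points of $G[m]$. Two distinct $d$-dimensional torsion cosets meet in dimension $<d$, so overlaps contribute $O(m^{d-1})$.

Let $a+H$ be any $d$-dimensional torsion coset. Since $H$ is divisible, $a+H$ meets $G[m]$ exactly when $ma\in H$. The intersection is then a coset of $H[m]$. Apply Corollary \ref{count} in $H$, to the family of translates of $(X-a)\cap H$. When $ma\in H$, it gives
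$$|X\cap(a+H)\cap G[m]|=\mu_H((X-a)\cap H)\,m^d+O(m^{d-1}).$$
The coefficient of $m^d$ is positive exactly when $X$ is generic in $a+H$. In that case $a+H$ is on our list, since otherwise there would be too many points outside the list for infinitely many $m$. Summing over the list gives the formula.
\end{proof}

\section{The main result: arbitrary groups}

We return to an arbitrary definably compact, definably connected $G$ of positive dimension, written multiplicatively.

\begin{lem}\label{dense}
Every point of $K$ is within $O(1/m)$ of $\pi(G[m])$. For every $\delta>0$ and all large $m$, every point of $K$ is within $\delta$ of the image of an element of order exactly $m$.
\end{lem}

\begin{proof}
Choose $g\in G$ such that $\pi(g)$ generates a dense subgroup of a maximal torus $S$ of $K$. The centre of the centralizer of $g$ is a definable abelian subgroup, and its image is closed, so that image contains $S$. Let $A$ be the definably connected component of this subgroup. Then $\pi(A)$ is closed and of finite index in that image, so $\pi(A)\supseteq S$.

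The group $A$ is definably compact, and $A^{00}\sub G^{00}$. So $\pi$ induces a continuous homomorphism from the torus $A/A^{00}$ onto $\pi(A)$, and this homomorphism is Lipschitz. In a torus of positive dimension, the $m$-torsion is $O(1/m)$-dense, and the elements of order exactly $m$ become dense as $m\to\infty$. These elements lift to elements of $A$ of the same order. This proves both statements for points of $S$.

Every point of $K$ is conjugate to a point of $S$. Conjugations of $K$ are isometries, and they lift to conjugations of $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
By Corollary \ref{ball}, $X$ contains the preimage of a ball of radius $c\mu(X)$, where $c$ depends only on the family. Apply Lemma \ref{dense} to the centre of that ball.
\end{proof}

A large subset of a definably compact group is large in its identity component, where it has measure $1$. So Theorem \ref{general} contains the theorem of \cite{OP}.

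\begin{example}\label{sharp}
Let $G=[0,1)^{d+1}$, with addition modulo $1$, over a real closed field. The sets $\{0<x_1<t\}$ form a definable family. For $t=1/m$ the set has measure $1/m$ and misses $G[m]$. So the threshold in Theorem \ref{general} has the right order.

The set $X=\{x_2=x_1^2\}$ has dimension $d$. The number of integers $0\le a<m$ with $m\mid a^2$ is at most $\sqrt m$, with equality when $m$ is a square. Hence $|X\cap G[m]|\le m^{d-1/2}$, with equality for all squares $m$. The main term in Theorem \ref{abelian} therefore vanishes, and the error term is attained.
\end{example}

\end{document}
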